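\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dP}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HS}{{\mathcal S}}
\newcommand{\op}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Undecidability of Adaptive Stabilization for Regime-switching Linear Systems with a Hidden Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

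\begin{abstract}
This paper asks when a linear stochastic system driven by a hidden Markov chain can be stabilized by feedback. The known answers are Riccati conditions. They are sufficient when the mismatch between the modes is small, and exact when the modes can be told apart. We prove that the general question has no effective answer: mean-square stabilizability and almost sure stabilizability are both algorithmically undecidable. This holds with a two-dimensional state, one input, a fixed number of modes and fixed system matrices, so that only the transition rates vary. No structure is imposed on the feedback. The mean-square stabilizable systems do not form a semialgebraic set, and hence no finite family of Riccati equations, matrix inequalities or rank conditions characterizes them. Dimension two is minimal.

\medskip\noindent{\bf Key words.} Adaptive control, hidden Markov chain, mean-square stabilization, almost sure stabilization, undecidability.

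\medskip\noindent{\bf Abbreviated title.} Undecidability of Adaptive Stabilization
\end{abstract}

\section{Introduction}
The subject of this paper is the controlled system
\begin{equation}\label{sys}
dX(t)=[A_{\al(t)}X(t)+B_{\al(t)}U(t)]\,dt+dW(t),
\end{equation}
where $W$ is a Brownian motion and $\al$ is a finite Markov chain with generator $\Pi$. The controller knows the matrices $A_i$, $B_i$, $\Pi$ and observes $X$, but it does not observe $\al$. The basic question is for which data a stabilizing feedback exists.

When $\al$ is observed, mean-square stabilizability is equivalent to the solvability of coupled algebraic Riccati equations \cite{JiC,FangL}. When $\al$ is hidden, the Wonham filter turns (\ref{sys}) into a completely observed diffusion of finite dimension, and it is natural to hope for a criterion of the same kind. The filtering approach goes back to Caines and Chen \cite{CainesC}. Sufficient conditions for mean-square stabilization were obtained by Dufour and Bertrand \cite{DufourB} and by Caines and Zhang \cite{CainesZ}. Bercu, Dufour and Yin \cite{BDY}, whose paper is our starting point, treated almost sure stabilization. They assume that the Riccati equations have a solution $(P_i)$ for which the differences $P_iB_i-P_jB_j$ are small.

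Exact criteria are known when the modes can be identified from the trajectory. Xue and Guo \cite{XueG} found one in discrete time. In continuous time, Z.~Guo \cite{Guo} recently proved that mean-square stabilizability with a hidden chain is equivalent to the solvability of the usual coupled Riccati equations. The hypothesis there is that, for some gain $L$ and $F_i=A_i-B_iL$, all the pairs $(F_i-F_j,F_i)$, $i\ne j$, are observable. It excludes every model in which two states of the chain carry the same matrices. Such models arise as soon as the sojourn times of a regime are of phase type, or a component passes through hidden stages of wear before it fails.

We show that no effective criterion covers the general case. Theorem~\ref{main} gives fixed planar matrices $A_i,B_i$ and a polynomial family of generators $\Pi(y)$ with the following property. If a certain program halts on the input $N$, then the system with generator $\Pi(64^{-N})$ can be kept bounded in mean square. Otherwise $\E|X(t)|^2$ grows at least linearly under every feedback of locally finite energy. Mean-square stabilizability is therefore undecidable, and it is not a semialgebraic property even for a fixed number of modes. All these systems are stabilizable when the chain is observed. Theorem~\ref{main-as} proves undecidability for almost sure stabilizability in the sense of \cite{BDY}. For a scalar state, both properties have elementary characterizations.

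Undecidability is known for products of matrices under arbitrary switching \cite{BT} and for partially observed Markov decision processes \cite{MHC}. In those problems an adversary or a controller selects a word from a finite alphabet. In (\ref{sys}) the switching is random and uncontrolled, and the control enters linearly. Closer to our setting is Kiefer's theorem \cite{Kiefer} on the total variation distance of hidden Markov models, which exploits the corner of the absolute value. A quadratic cost has no corner: the optimal one-step cost is a rational function of the filter. The main new point is that an average of such rational functions can still perform an \emph{exact} test of equality between two integers (Lemmas~\ref{theta} and~\ref{test}). Random signs then cancel the contribution of every sequence of integers that is not a halting computation.

Section 2 formulates the problem and describes what a feedback can learn about the chain. Section 3 introduces the planar systems used in both reductions. Sections 4 and 5 treat mean-square and almost sure stabilization. Section 6 contains the scalar case and some open questions. Two technical proofs are placed in the appendices.

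\section{Formulation and Preliminary}
\subsection{Problem Setup}
Let $\al(t)$ be a Markov chain on $\M=\{1,\ldots,m\}$ with irreducible generator $\Pi=(\pi_{ij})$, and let $W$ be a standard Brownian motion in $\rr^n$ for a filtration $(\F_t)$. We express their independence by taking the whole path of $\al$ to be $\F_0$-measurable. The input $U$ is scalar throughout. A prime denotes transposition, and $|\cdot|$ is the Euclidean norm or the associated operator norm. We write $\E_{x,i}$ for the expectation when $X(0)=x$ and $\al(0)=i$. The letters $c,C$ denote positive constants that may change from line to line.

A feedback law is a progressively measurable functional $U(t)=u(t,X(\cdot))$ of the observed path. It is \emph{admissible} if, for each initial pair $(x,i)$, equation (\ref{sys}) has a nonexplosive weak solution with $\int_0^tU^2ds<\infty$ a.s.\ for all $t$. It has \emph{finite energy} if $\E\int_0^tU^2ds<\infty$ for all $t$. The laws that we construct all have unique strong solutions.

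\begin{defn}\label{def}{\rm
System (\ref{sys}) is \emph{mean-square stabilizable} if some admissible law satisfies, for all $(x,i)$,
\begin{equation}\label{cost}
\limsup_{t\to\infty}\frac1t\,\E_{x,i}\int_0^t\big(|X(s)|^2+|U(s)|^2\big)ds<\infty .
\end{equation}
It is \emph{almost surely stabilizable} if some admissible law satisfies, for all $(x,i)$,
\[
\limsup_{t\to\infty}\frac1t\log|X(t)|\le0\quad\hbox{a.s.}
\]
}\end{defn}

These are the criteria of \cite{CainesZ} and \cite{BDY}. Theorem~\ref{main} is stated so that it also covers the criteria of \cite{DufourB,Guo} for laws of finite energy.

\para{Problem statement.}
\begin{enumerate}
\item Is there an algorithm that decides, from rational data $(A_i,B_i,\Pi)$, whether (\ref{sys}) is mean-square stabilizable? For fixed $n$ and $m$, is there an algebraic criterion?
\item Is there an algorithm that decides whether (\ref{sys}) is almost surely stabilizable?
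\end{enumerate}

\subsection{Preliminary}
The first lemma says that no feedback learns more about the chain than the path of the coefficients reveals.

\begin{lem}\label{info}
Let $\beta(t)$ be a function of $(\al(s),s\le t)$ that determines $(A_{\al(t)},B_{\al(t)})$. Suppose that, in its own filtration, $\beta$ is a right-continuous Markov chain on a countable set with bounded total jump rates. Put $\G_t=\sigma\{X(s),\beta(s),s\le t\}$. Under any admissible law, $\beta$ is a Markov chain with the same rates for $(\G_t)$, and $W$ is a Brownian motion for $(\G_t)$.
\end{lem}

\para{Proof.}
Given $\al$, the process $X$ is of diffusion type, with drift $b(s,X)=A_{\al(s)}X(s)+B_{\al(s)}u(s,X)$, and $\int_0^t|b|^2ds<\infty$ a.s. By Girsanov's theorem \cite[Section 7.2]{LS}, its conditional law on $[0,t]$ has the density
\[
\ind_{\{\int_0^t|b|^2ds<\infty\}}\exp\Big(\int_0^tb'\,dX-\frac12\int_0^t|b|^2ds\Big)
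\]
with respect to Wiener measure started at $x$. This depends on $\al$ only through $\beta_{[0,t]}$. Hence $X_{[0,t]}$ and the future of $\beta$ are conditionally independent given $\beta_{[0,t]}$, which is the first assertion. By (\ref{sys}), $W$ is adapted to $(\G_t)$. Since $\G_t\subset\F_t$, the second assertion follows. \qed

Let $r(\beta,\tilde\beta)$ denote the rates of such a chain, and let $V(x,\beta)=x'P(\beta)x$ with $P$ symmetric and bounded. Under a law of finite energy, $\E\sup_{s\le t}|X(s)|^2<\infty$, and It\^o's formula gives
\begin{equation}\label{dynkin}
\E V(X(t),\beta(t))=V(x,\beta(0))+\E\int_0^t\op V(X(s),\beta(s))\,ds.
\end{equation}
Here, with $(A,B)$ the coefficients determined by $\beta$,
\[
\op V(x,\beta)=2x'P(\beta)(Ax+BU)+{\rm tr}\,P(\beta)+\sum_{\tilde\beta}r(\beta,\tilde\beta)\big[V(x,\tilde\beta)-V(x,\beta)\big].
\]

In the other direction, short pulses of input reveal $B_{\al(t)}$. Alternating between estimation and control is a familiar device; see \cite{MillerR,TanZ}.

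\begin{lem}\label{probe}
Let $0<p\le2$, $\lambda\ge0$ and $T>0$. Let $K(t)$, $t\le T$, be a bounded row vector that is a progressively measurable functional of the path $B_{\al(\cdot)}$. Let $\dot Z=(A_\al+B_\al K)Z$, $Z(0)=I$, and suppose that
\begin{equation}\label{contr}
\max_{i}\E_i|Z(T)|^p<\tfrac14e^{p\lambda T}.
\end{equation}
Then there is an admissible law such that, for all $(x,i)$ and $k\ge0$,
\begin{equation}\label{block}
\E_{x,i}\sup_{kT\le t<(k+1)T}\big(|X(t)|^p+|U(t)|^p\big)\le Ce^{p\lambda kT}\big(1+2^{-k}|x|^p\big).
\end{equation}
\end{lem}

\para{Proof.} See Appendix A. \qed

\begin{cor}\label{concat}
Suppose that for every $\lambda>0$ condition {\rm(\ref{contr})} holds with some $p,T,K$. Then {\rm(\ref{sys})} is almost surely stabilizable.
\end{cor}

\para{Proof.}
Take $\lambda=1/(2j)$. Multiply (\ref{block}) by $e^{-2p\lambda kT}$, sum over $k$ and apply Markov's inequality. We obtain a law $u_j$ and a constant $C_j\ge1$ such that, for all $(x,i)$,
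\[
\dP_{x,i}\Big(\sup_{t\ge0}e^{-t/j}(1+|X(t)|)>C_j(1+|x|)\Big)\le2^{-j}.
\]
Choose $0=s_1<s_2<\cdots$ tending to infinity, with $s_j\ge j\sum_{l\le j}\log C_l$ for $j\ge2$. Use $u_j$, started afresh, on $[s_j,s_{j+1})$, and let $j(t)$ be the index in use at time $t$. By the Borel--Cantelli lemma, almost surely,
\[
\log(1+|X(t)|)\le O(1)+\sum_{l\le j(t)}\log C_l+\int_0^t\frac{ds}{j(s)}=o(t).
\]
This proves the corollary. \qed

\section{Cyclic Systems}
From now until Section 6, $n=2$. We use three kinds of modes.
\begin{itemize}
\item A \emph{signal mode} has $A_i=0$ and $B_i=(0,\ell_i)'$. The positive integer $\ell_i$ is its \emph{letter}.
\item A \emph{test mode} has $B_i=0$ and $A_i=G_\zeta$. The number $\zeta=\zeta_i$ is its \emph{outcome}.
\item The unique \emph{growth mode} has $B_i=0$ and $A_i=I$.
\end{itemize}
The test matrices of a system all come from one of the two families
\begin{align}
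G_\zeta&=\begin{pmatrix}0&\zeta\\0&0\end{pmatrix},\quad \zeta\in\{-1,0,1\},\label{G1}\\
G_\zeta&=-\begin{pmatrix}1&\zeta\\ \zeta&1\end{pmatrix},\quad\zeta\in\{-1,1\}.\label{G2}
\end{align}
The growth mode is left at a rate $q>0$, and all other modes are left at rate 1. Exactly one signal mode, denoted by $o$, has the letter 1. A test mode is entered only from a signal mode, and the growth mode only from a test mode. The mode $o$ is entered only from the growth mode, which has no other successor. Consecutive signal modes have different letters.

Let $T_0<T_1<\cdots$ be the entrance times into $o$, with $T_0=0$ if $\al(0)=o$. The pieces of $\al$ between these times are independent and identically distributed, and we call them \emph{cycles}. During a cycle, write down the letter of each signal mode, a symbol $*$ for each test, and a symbol $\dagger$ for the growth mode. Let $w(t)$ be the word written in the current cycle up to and including the mode at time $t$. We call the system \emph{cyclic} if the following condition also holds.

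\begin{itemize}
\item[(H)] Given the complete word of a cycle, the outcomes of its tests are independent. The law of the outcome of the test that ends a prefix $w$ depends only on $w$.
\end{itemize}

We denote the first and second moments of this law by $f(w)$ and $h(w)$. Put $\beta(t)=\al(t)$ before $T_0$. From $T_0$ on, let $\beta(t)$ be $w(t)$, together with the current outcome if a test is in progress. By (H), $\beta$ is a Markov chain in its own filtration, so Lemma~\ref{info} applies. Observe also that, in a signal mode after $T_0$, the word $w(t)$ can be read from the past of $B_{\al(\cdot)}$.

The controller acts on $X_2$ in the signal modes, and it influences $X_1$ only through the tests. The ratio $X_2/X_1$ is thus a bet on the next outcome. Let $\kappa$ be a bounded real function of the word. Its \emph{ideal trajectory} solves $\dot x=A_\al x$, except that from $T_0$ on, $x_2$ is reset to $\kappa(w)x_1$ at each entrance into a signal mode. A test of duration $\tau$ and outcome $\zeta$ that follows the word $w$ multiplies $x_1$ by
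\begin{equation}\label{xi}
\xi=(1,0)\,e^{\tau G_\zeta}\,(1,\kappa(w))'.
\end{equation}
A whole cycle multiplies $x_1$ by $\Gamma=e^{\tau_\dagger}\prod\xi$, where $\tau_\dagger$ is the time spent in the growth mode. Let $\Delta$ be the duration of the cycle.

\begin{prop}\label{upper}
Let $0<p\le2$, $p<q$ and $\lambda\ge0$. Suppose that each test has $\E[\,|\xi|^p\mid\hbox{\rm word}\,]\le1$, and that $\E[e^{-p\lambda\Delta}|\Gamma|^p]<1$. Then {\rm(\ref{contr})} holds for some $T$ and $K$.
\end{prop}

\para{Proof.}
Write the ideal trajectory as $x(t)=Z^0(t)x(0)$, and take $|x(0)|=1$. In either family, a product of matrices $e^{\tau G_\zeta}$ of total duration $s$ has norm at most $1+s$. The growth mode is visited at most once before $T_0$, so $|x(t)|\le(1+T_0)e^{\tau_\dagger}$ for $t<T_0$. Since $T_0$ has all moments and $p<q$, both $\E|x_1(T_0)|^p$ and $\E\int_0^{T_0}|x|^pdt$ are finite.

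Consider next one cycle started with $x_1=1$, and condition on its word. The multipliers $\xi$ are then independent. Hence $\E|x_1|^p\le1$ at the start of each signal or test sojourn, and $|x_2|\le C|x_1|$ at these times. Each sojourn, including the last one in the growth mode, therefore contributes at most $C$ to $\E\int|x|^pdt$. The length of the word has finite mean. Summing over the cycles gives
\[
\E_i\int_0^\infty e^{-p\lambda t}|x(t)|^pdt\le C+C\sum_{k\ge0}\big(\E[e^{-p\lambda\Delta}|\Gamma|^p]\big)^k<\infty .
\]
So $e^{-p\lambda t}\sum_i\E_i|Z^0(t)|^p$ is integrable, and it is less than $1/4$ at some $T>0$.

Let $K(t)=(\kappa(w(t)),-1)/(\eps\ell_{\al(t)})$ in the signal modes from $T_0$ on, and $K(t)=0$ otherwise. This is a bounded functional of the past of $B_{\al(\cdot)}$. It replaces each reset by the equation $\dot x_2=(\kappa x_1-x_2)/\eps$. As $\eps\to0$, the corresponding matrix $Z(T)$ tends to $Z^0(T)$ a.s. Its norm is at most $C^{J+1}$, uniformly in $\eps$, where $J$ is the number of jumps in $[0,T]$. Since $J$ is dominated by a Poisson variable, (\ref{contr}) holds for small $\eps$ by dominated convergence. \qed

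\section{Mean-square Stabilization}
\subsection{Auxiliary Results}
In this section the test matrices are those of (\ref{G1}), and $q>2$. For a word $w$ ending in $*$, we have $|f(w)|\le h(w)\le1$. Define
\begin{equation}\label{g}
g(w)=\min_{\kappa\in\rr}\big(1+2f(w)\kappa+2h(w)\kappa^2\big)=1-\frac{f(w)^2}{2h(w)}\in[\tfrac12,1],
\end{equation}
with $0/0=0$. Put
\[
\gamma=\frac q{q-2}\,\E\prod g(w),
\]
where the product runs over the tests of one cycle.

\begin{prop}\label{ms}
Consider a cyclic system with the tests {\rm(\ref{G1})}.
\begin{itemize}
\item[\rm(a)] If $\gamma<1$, some admissible law satisfies
\[
\E_{x,i}\big(|X(t)|^2+|U(t)|^2\big)\le C(1+e^{-ct}|x|^2)\quad\hbox{for all }x,i,t.
\]
\item[\rm(b)] If $\gamma\ge1$, then $\liminf_{t\to\infty}t^{-1}\E_{x,i}|X(t)|^2>0$ for every initial pair and every admissible law of finite energy.
\end{itemize}
\end{prop}

\para{Proof.}
(a) Take $\kappa(w)=-f(w*)/(2h(w*))$ if a test can follow $w$, and $\kappa(w)=0$ otherwise. Then $|\kappa|\le1/2$ and $\xi=1+\zeta\tau\kappa$. Since $\E\tau=1$ and $\E\tau^2=2$, we have $\E[\xi^2\mid\hbox{word}]=g(w*)$, and so $\E\Gamma^2=\gamma$. Apply Proposition~\ref{upper} and Lemma~\ref{probe} with $p=2$ and $\lambda=0$.

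(b) For a prefix $w$, let $v(w)$ be $q/(q-2)$ times the conditional expectation, given $w$, of the product of $g$ over the tests of the cycle that come strictly after $w$. Thus $v=\gamma$ in the mode $o$, and $v=q/(q-2)$ in the growth mode. The expected number of jumps left in the cycle is bounded over the finitely many modes. Since $g\ge1/2$, Jensen's inequality gives $v_0:=\inf v>0$.

Put $V=0$ before $T_0$. Afterwards, put
\[
V(x,\beta)=\begin{cases}
v(w)\,x_1^2&\hbox{in a signal mode or the growth mode},\\
v(w)\,(x_1^2+2\zeta x_1x_2+2\zeta^2x_2^2)&\hbox{in a test with outcome }\zeta.
\end{cases}
\]
Then $0\le V\le C|x|^2$, and $\op V\ge0$ before $T_0$. The control does not appear in $\op V$, because $V$ does not depend on $x_2$ in the signal modes. After $T_0$ the trace term is at least $v_0$.

It remains to examine the drift and jump terms. By (\ref{g}) and the definition of $v$, the mean value of $V$ after a jump from a signal or test mode with word $w$ is at least $v(w)x_1^2$. In a signal mode there is no drift term, and the jump term is therefore nonnegative. In a test mode the drift term is $\zeta x_2\,\partial V/\partial x_1=V-v(w)x_1^2$, and the jump term is at least $v(w)x_1^2-V$. In the growth mode the two terms add up to
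\[
\Big[\frac{2q}{q-2}+q\Big(\gamma-\frac q{q-2}\Big)\Big]x_1^2=q(\gamma-1)x_1^2 .
\]
Whatever the value of $\gamma$, formula (\ref{dynkin}) now yields
\begin{equation}\label{lower}
C\,\E|X(t)|^2\ge v_0\,\E(t-T_0)^+-q(1-\gamma)^+\,\E\int_0^t|X(s)|^2ds .
\end{equation}
For $\gamma\ge1$ this proves (b). \qed

The next identity is the source of the exact equality test.

\begin{lem}\label{theta}
For even integers $a,b$, let
\[
\Theta(a,b)=\sum_{z\in{\mathbb Z}}\frac{(-1)^z\,8^z}{(1+8^{z-a})(1+8^{z-b})}.
\]
Then $\Theta(a,b)=0$ if $a\ne b$, and $\Theta(a,a)>0$.
\end{lem}

\para{Proof.}
The series converges absolutely. Let $\phi(z)=1/(1+8^z)$. The sequence $d(z)=\phi(z)-\phi(z-1)$ is summable. For $a<b$,
\begin{align*}
(8^{-b}-8^{-a})\,\Theta(a,b)&=\sum_z(-1)^z\big[\phi(z-a)-\phi(z-b)\big]\\
&=\sum_{j=a}^{b-1}\sum_z(-1)^zd(z-j)=\Big(\sum_{j=a}^{b-1}(-1)^j\Big)\sum_z(-1)^zd(z).
\end{align*}
This vanishes because $b-a$ is even. Next, $\Theta(a,a)=8^a\sum_z(-1)^z8^z/(1+8^z)^2$. The numbers $8^z/(1+8^z)^2$ are even in $z$ and decrease with $|z|$, so the last sum is at least $1/4-16/81>0$. \qed

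By a \emph{coin} of probability $r$ we mean an event of probability $r$. Different coins are independent.

\begin{lem}\label{test}
Let $a,b\ge0$ be even and let $\sigma=\pm1$. Let $z$ be a random integer with $\dP(z=j)=\frac798^{-|j|}$, and let $s$ be an independent fair bit. There is a fixed rule that produces $\zeta\in\{-1,0,1\}$ from $\sigma$, $s$, the sign and parity of $z$, and a fixed number of coins of probabilities $\frac12$, $8^{-a}$, $8^{-b}$ and $8^{-|z|}$, with the following property. If $f=\E[\zeta\mid z,s]$ and $h=\E[\zeta^2\mid z,s]$, then
\begin{equation}\label{D}
\E\Big[1-\frac{f^2}{2h}\Big]=\frac34\big(1+\sigma D(a,b)\big),
\end{equation}
where $D(a,b)=0$ for $a\ne b$, and $0<D(a,a)\le1/3$.
\end{lem}

\para{Proof.}
Fix $z$. Take coins $E,E_a,E_z$ of probabilities $\frac12$, $8^{-a}$, $8^{-|z|}$, and put
\[
F_a=E\cap E_a,\qquad
H_a=\begin{cases}F_a\cup(E^c\cap E_z),&z\ge0,\\ E\cup(E_a\cap E_z),&z<0.\end{cases}
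\]
Then $F_a\subset H_a$, $\dP(F_a)=\frac128^{-a}$ and $\dP(H_a)=\frac128^{-z^+}(1+8^{z-a})$. Define $F_b\subset H_b$ in the same way with new coins. The events $F=F_a\cap F_b$ and $H=H_a\cap H_b$ satisfy $F\subset H$. Their probabilities $r$ and $\chi$ are given by
\begin{equation}\label{chi}
r=\tfrac148^{-a-b},\qquad \frac{8^{-|z|}}{\chi}=\frac{4\cdot8^z}{(1+8^{z-a})(1+8^{z-b})}.
\end{equation}
Let $\eta$ equal 1 on $F$, a fair sign on $H\setminus F$, and 0 outside $H$. Thus $\E\eta=r$ and $\E\eta^2=\chi$. Let $(\tilde F,\tilde H)$ be an independent copy of $(F,H)$, and put $\eps=-\sigma(-1)^z$. Define $\zeta$ by the following table.
\[
\begin{array}{cc|c|c}
\eps&s&\zeta&f^2/h\\ \hline
+1&0&\eta\,\ind_{\tilde F}&r^3/\chi\\
+1&1&1&1\\
-1&0&\eta\,\ind_{\tilde H\setminus\tilde F}&r^2-r^3/\chi\\
-1&1&1-\ind_{F\cap\tilde F}&1-r^2
\end{array}
\]
The mean of $1-f^2/(2h)$ over $s$ is $\frac34-\eps r^3/(4\chi)$. By (\ref{chi}), the mean of this over $z$ is $\frac34+\frac79\sigma r^3\Theta(a,b)$. So (\ref{D}) holds with $D=\frac{28}{27}r^3\Theta(a,b)$, and Lemma~\ref{theta} gives the sign of $D$. Finally, $D\le1/3$ because the left side of (\ref{D}) is at most 1 when $\sigma=1$. \qed

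\subsection{Undecidability}
We use Conway's form of the halting problem. A \emph{fraction program} is a finite list of positive rational numbers. A positive integer $N$ is \emph{terminal} if none of its products with these numbers is an integer. Otherwise its \emph{successor} is the first such product that is an integer. Whether $N$ is terminal, and which fraction applies to it, depend only on $N$ modulo the product $M$ of the denominators. Fraction programs simulate register machines. Consequently there is a program for which the set
\[
\HS=\{N\ge1:\hbox{ the sequence of successors starting at $N$ reaches a terminal integer}\}
\]
is not recursive \cite{Conway,Minsky}. A terminal $N$ belongs to $\HS$. We fix such a program.

\begin{thm}\label{main}
There are an integer $m$, matrices $A_i\in{\mathbb Z}^{2\times2}$ and $B_i\in{\mathbb Z}^{2\times1}$ for $i\le m$, and a matrix $\Pi(y)$ with entries in ${\mathbb Q}[y]$ that is an irreducible generator for $0<y<1$, such that system {\rm(\ref{sys})} with $\Pi=\Pi(64^{-N})$ behaves as follows.
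\begin{itemize}
\item[\rm(a)] If $N\in\HS$, some admissible law satisfies
\[
\E_{x,i}\big(|X(t)|^2+|U(t)|^2\big)\le C(1+e^{-ct}|x|^2)\quad\hbox{for all }x,i,t.
\]
\item[\rm(b)] If $N\notin\HS$, then $\liminf_{t\to\infty}t^{-1}\E_{x,i}|X(t)|^2>0$ for every initial pair and every admissible law of finite energy.
\end{itemize}
In particular, mean-square stabilizability is undecidable.
\end{thm}

\para{Proof.}
We construct a cyclic system in which each cycle makes a random guess at a computation.

\para{Step 1. The law of a cycle.}
After the mode $o$, the cycle consists of rounds $k=1,2,\ldots$. In round $k$ the signal modes spell out, in this order and with fresh randomness:
\begin{enumerate}
\item an integer $N_k$ in unary, with $\dP(N_k=j)=2^{-j}$ for $j\ge1$;
\item a sign $\sigma_k$, which is $-1$ if $N_k$ is terminal and is fair otherwise;
\item an integer $z_k$ with the law of Lemma~\ref{test}, given by its sign and then by $|z_k|$ in unary;
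\item a fair bit $s_k$.
\end{enumerate}
The round ends with a test. If $N_k$ is terminal, the growth mode follows. Otherwise the next round begins.

Put $\sigma_0=1$ and $(a_1,b_1)=(2N,2N_1)$. For $k\ge2$, let $d_1/d_2$ be the fraction that applies to $N_{k-1}$, and put $(a_k,b_k)=(2d_1N_{k-1},2d_2N_k)$. The outcome of the $k$th test is produced by the rule of Lemma~\ref{test}, with parameters $a_k,b_k,z_k,s_k$ and $\sigma=\sigma_{k-1}\sigma_k$. No coin is used in two tests.

Let $\mu$ be the probability that $N_1$ is terminal. Terminality is periodic in $N_1$, so $\mu$ is rational. Also $0<\mu<1$, since $\HS$ is not recursive. We set $q=2+6\mu$.

\para{Step 2. Finitely many modes suffice.}
A unary block of geometric length is generated by deciding after each letter, with a fixed probability, whether to continue. Let a hidden bit start at 1 and survive each letter of the block with probability $8^{-e}$, where $e$ is a fixed integer. Given that the block has length $j$, survival is a coin of probability $8^{-ej}$. This way of storing a length is due to Freivalds \cite{Freivalds}.

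The coins for $b_k$ and $|z_k|$ are made in round $k$. For $k\ge2$, those for $a_k$ are made during the block of $N_{k-1}$. Since $d_1$ is known only at the end of that block, we make one set of coins for each numerator of the program and keep the relevant set. The fair coins, and the coins for $a_1$, are tossed on entering the last signal mode of the round. The coins for $a_1$ have probability $y=64^{-N}$, and this is the only place where $N$ enters.

A mode records its letter or outcome, the stage of the round, whether the round is the first, the relevant residues modulo $M$, the last two signs, the sign and parity of $z_k$, the bit $s_k$, and the coins. We alternate between two disjoint copies of the alphabet, so that consecutive letters differ, and we number the letters by integers greater than 1. This defines a finite chain whose rates are polynomials in $y$ with rational coefficients. Its transition graph is the same for all $y\in(0,1)$. We keep only the modes reachable from $o$. Since a cycle ends a.s., the resulting chain is irreducible. The letters are generated without looking at the coins, so (H) holds.

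\para{Step 3. The value of $\gamma$.}
The number $L$ of rounds is geometric with parameter $\mu$. Hence
\[
\E(3/4)^L=\frac{3\mu}{1+3\mu}=\frac{q-2}q .
\]
Write $D_k=D(a_k,b_k)$. Condition on all the $N_k$ and $\sigma_k$, and average over the independent pairs $(z_k,s_k)$. By (\ref{D}),
\[
\E\prod g(w)=\E\Big[(3/4)^L\prod_{k=1}^L(1+\sigma_{k-1}\sigma_kD_k)\Big].
\]
Given $N_1,\ldots,N_L$, the signs $\sigma_1,\ldots,\sigma_{L-1}$ are independent and fair, while $\sigma_0\sigma_L=-1$. Expand the product, as in the high-temperature expansion of an Ising chain. Every term other than the empty one and the full one contains some fair sign exactly once, and so has mean zero. Therefore
\begin{equation}\label{gamma}
\gamma=1-\frac q{q-2}\,\E\Big[(3/4)^L\prod_{k=1}^LD_k\Big].
\end{equation}
The product in (\ref{gamma}) is nonnegative. It is positive exactly when $N_1=N$ and each $N_k$, $2\le k\le L$, is the successor of $N_{k-1}$. Since $N_L$ is terminal, this event has positive probability if and only if $N\in\HS$. Thus $\gamma<1$ for $N\in\HS$, and $\gamma=1$ otherwise. Proposition~\ref{ms} gives (a) and (b). A law satisfying (\ref{cost}) has finite energy, so the system is mean-square stabilizable exactly when $N\in\HS$. \qed

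\begin{cor}\label{alg}
Let $n=2$, and let $m$ be as in Theorem~{\rm\ref{main}}.
\begin{itemize}
\item[\rm(a)] The set of mean-square stabilizable data $(A_i,B_i,\Pi)$ is not semialgebraic. In particular, it is not characterized by the solvability of any finite system of polynomial equations and inequalities in the data and in auxiliary real unknowns.
\item[\rm(b)] For $N\in\HS$, let $J_N<\infty$ be the infimum of the average cost in {\rm(\ref{cost})} for the system of Theorem~{\rm\ref{main}} started at $(0,o)$. No total computable function of $N$ bounds $J_N$ on $\HS$.
\end{itemize}
\end{cor}

\para{Proof.}
(a) If the set were semialgebraic, the values of $y\in(0,1)$ that give a stabilizable system would form a finite union of points and intervals. Then $\HS$ would be finite or cofinite, and hence recursive. The second assertion follows from the Tarski--Seidenberg theorem.

(b) Under a law of finite average cost, $\E|X(t)|^2$ is bounded along some sequence $t\to\infty$. Dividing (\ref{lower}) by $t$ along this sequence gives $J_N\ge v_0/(q(1-\gamma))$. Given any prefix, the expected number of remaining tests is at most $1+1/\mu$, so $v_0\ge2^{-1-1/\mu}$. Let $L_N$ be the number of terms in the computation started at $N$. By (\ref{gamma}), $1-\gamma\le C(3/4)^{L_N}$. Hence $J_N\ge c(4/3)^{L_N}$ with $c$ independent of $N$. A computable bound on $J_N$ would bound the halting time and make $\HS$ recursive. \qed

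\begin{rem}{\rm
Every system of Theorem~\ref{main} is stabilizable when $\al$ is observed. The last signal mode of a round determines the outcome of the test. Change its letter so as to display that outcome. In the formula for $\gamma$, this replaces $1-f^2/(2h)$ by $1-h/2$, which is never larger and is strictly smaller when $s_k=0$. The modified cyclic system thus has $\gamma<1$. It differs from the original one only by a rescaling of the $B_i$, which a controller that sees $\al$ can reproduce. By \cite[Theorem 3.1 and Remark 3.2]{Guo}, stabilizability with an observed chain implies that the coupled Riccati equations with identity weights have a positive definite solution. So the problem remains undecidable among systems whose Riccati equations are solvable.
}\end{rem}

\section{Almost Sure Stabilization}
\subsection{Auxiliary Results}
We now use the test matrices (\ref{G2}). For a bet $\kappa$, the multiplier (\ref{xi}) is
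\begin{equation}\label{xi2}
\xi=se^{-2\tau}+1-s,\qquad s=\frac{1+\zeta\kappa}2 .
\end{equation}

\begin{lem}\label{neg}
Let $\zeta=\pm1$ have mean $f$, and let $\tau$ be an independent exponential variable of mean $1$. For $0<\theta<1/2$ and every $\kappa\in\rr$,
\[
\E|\xi|^{-\theta}\le1+\frac{(1+|f|)\theta}{1-2\theta}.
\]
\end{lem}

\para{Proof.}
Let $\psi(s)=\E|se^{-2\tau}+1-s|^{-\theta}$. This function is convex on $[0,1]$, with $\psi(0)=1$ and $\psi(1)=1/(1-2\theta)$. For $s<0$ we have $se^{-2\tau}+1-s\ge1$, so $\psi(s)\le\psi(0)$. For $s>1$, put $r=\sqrt{1-1/s}$. Since $e^{-\tau}$ is uniform on $(0,1)$,
\[
\psi(s)\le\int_0^1|u-r|^{-\theta}(u+r)^{-\theta}du\le\frac12\int_{-1}^1|u-r|^{-2\theta}du\le\frac12\int_{-1}^1|u|^{-2\theta}du=\psi(1).
\]
Thus moving $\kappa$ to the nearest point of $[-1,1]$ does not decrease $\E|\xi|^{-\theta}$. By convexity, the maximum is attained at $\kappa=\pm1$. It equals $\frac{1+|f|}2\psi(1)+\frac{1-|f|}2\psi(0)$, which is the stated bound. \qed

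\begin{prop}\label{as}
Consider a cyclic system with the tests {\rm(\ref{G2})} and exactly one test per cycle. Let $\delta=\E|f(w)|$, where $w$ is the word at that test. The system is almost surely stabilizable if and only if $1/q\le1+\delta$. If $1/q>1+\delta$, then for every admissible law and every initial pair,
\[
\dP\Big(\limsup_{t\to\infty}\frac1t\log|X(t)|>0\Big)>0 .
\]
\end{prop}

\para{Proof.}
Suppose first that $1/q\le1+\delta$. Let $\kappa(w)=\pm1$ be the sign of $f(w*)$, chosen arbitrarily if this number is zero or undefined. By (\ref{xi2}), $\xi=e^{-2\tau}$ if $\zeta=\kappa$, and $\xi=1$ otherwise. Thus $0<\xi\le1$ and $\E\log\Gamma=1/q-1-\delta\le0$. For $\lambda>0$, the variable $\log\Gamma-\lambda\Delta$ has negative mean and finite exponential moments near zero. Hence $\E[e^{-p\lambda\Delta}\Gamma^p]<1$ for small $p>0$. Proposition~\ref{upper} and Corollary~\ref{concat} show that the system is almost surely stabilizable.

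Suppose now that $1/q>1+\delta$. The function
\[
\rho(\theta)=\frac q{q+\theta}\Big(1+\frac{(1+\delta)\theta}{1-2\theta}\Big)
\]
equals 1 at zero and has a negative derivative there. Fix $0<\theta<\min(1/8,q/4)$ with $\rho(\theta)<1$. Take any admissible law. Put $Y_k=X_1(T_k)$, and let $T_*$ be the time at which the test starts in $[T_k,T_{k+1})$. Since $X_1(T_*)=Y_k+W_1(T_*)-W_1(T_k)$, variation of constants gives
\[
Y_{k+1}=\tilde Y+\eta,\qquad \tilde Y=e^{\tau_\dagger}(1,0)\,e^{\tau G_\zeta}\,(Y_k,X_2(T_*))' .
\]
Given $\F_{T_k}$, the variable $\eta$ is centered Gaussian with variance at most $e^{2\tau_\dagger}(T_{k+1}-T_k)$. By Lemma~\ref{info}, the piece of $\beta$ in this cycle is independent of $\G_{T_k}$. As $4\theta<\min(1,q)$, it follows that $\E[(1+|\eta|)^{4\theta}\mid\G_{T_k}]\le C$.

The pair $(Y_k,X_2(T_*))$ is $\G_{T_*-}$-measurable. Again by Lemma~\ref{info}, given $\G_{T_*-}$, the outcome $\zeta$ has mean $f(w)$, and $\tau,\tau_\dagger$ are exponential with rates $1,q$, the three variables being independent. Lemma~\ref{neg} therefore gives, on $\{Y_k\ne0\}$,
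\[
\E\big[|\tilde Y|^{-u}\mid\G_{T_k}\big]\le\rho(u)|Y_k|^{-u}\qquad\hbox{for }u=\theta\hbox{ and }u=4\theta .
\]

Let $V(y)=(1+|y|)^{-\theta}$. We have $1/V(y)\le1/V(y+\eta)+|\eta|^\theta$ and $V(y+\eta)\le(1+|\eta|)^\theta V(y)$. Together these give
\[
V(y+\eta)\le V(y)+(1+|\eta|)^{2\theta}V(y)^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\E[V(Y_{k+1})\mid\G_{T_k}]\le\rho(\theta)|Y_k|^{-\theta}+C|Y_k|^{-2\theta}.
\]
So there are $R>0$ and $\rho_1<1$ such that the left side is at most $\rho_1V(Y_k)$ whenever $|Y_k|\ge R$.

Let $k_R=\inf\{k\ge1:|Y_k|<R\}$. For $k\ge1$, both $V(Y_{k\wedge k_R})$ and $\rho_1^{-(k\wedge k_R)}V(Y_{k\wedge k_R})$ are nonnegative supermartingales. The event $\{|Y_1|>R\}$ has positive probability, because uncontrolled Gaussian noise is added during the growth mode. On this event,
\[
\dP(k_R<\infty\mid\G_{T_1})\le V(Y_1)/V(R)<1 .
\]
Hence $\dP(k_R=\infty)>0$. On $\{k_R=\infty\}$ the sequence $\rho_1^{-k}V(Y_k)$ is a.s.\ bounded, so $|Y_k|$ grows exponentially in $k$. Since $T_k/k\to\E\Delta<\infty$ a.s., the proof is complete. \qed

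\subsection{Undecidability}
The number $\delta$ is an $L^1$ distance between two finite-state measures on words. Kiefer \cite{Kiefer} showed that it is undecidable whether a distance of this kind strictly exceeds a given number. Proposition~\ref{as} involves a non-strict inequality, so we argue directly. We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: since $\HS$ is recursively enumerable, there is a polynomial $P$ with integer coefficients such that $N\in\HS$ if and only if $P(N,n_1,\ldots,n_d)=0$ for some nonnegative integers $n_1,\ldots,n_d$.

\begin{thm}\label{main-as}
There are an integer $m$, matrices $A_i\in{\mathbb Z}^{2\times2}$ and $B_i\in{\mathbb Z}^{2\times1}$ for $i\le m$, and a computable sequence of irreducible rational generators $\Pi_N$, such that system {\rm(\ref{sys})} with $\Pi=\Pi_N$ is almost surely stabilizable if and only if $N\notin\HS$. In particular, almost sure stabilizability is undecidable.
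\end{thm}

\para{Proof.}
We construct a cyclic system with one test per cycle.

\para{Step 1. The chain.}
After the mode $o$ come $L$ signal modes, then the test, and then the growth mode. Here $\dP(L=l)=2^{-l-1}$ for $l\ge0$. The $L$ letters are independent and uniform on $\{1,\ldots,d\}\times\{0,1\}$. As before, they are coded by integers greater than 1, with two alternating copies of the alphabet. Let $n_j$ be the number of letters with first component $j$. Let $z\in\{0,\ldots,2^L-1\}$ be the integer whose binary digits are the second components. Put
\[
Q=P(N,n_1,\ldots,n_d)^2-2 .
\]

We make $f(w)$ proportional to $Q-z$ by a standard construction from the theory of probabilistic automata; see \cite{Tur}. Let $\mathbf v$ be the row vector formed by $z$ and all monomials in $n_1,\ldots,n_d$ of degree at most $2\deg P$. Initially $\mathbf v$ is the unit vector of the monomial 1. Appending a letter $\ell$ replaces $\mathbf v$ by $\mathbf vM_\ell$, where $M_\ell$ is a nonnegative integer matrix that does not depend on $N$. Let $R\ge2$ be an integer that bounds all row sums of these matrices.

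The mode carries a hidden pointer, which starts at the monomial 1. On the letter $\ell$ it moves from coordinate $j$ to coordinate $k$ with probability $(M_\ell)_{jk}/R$. With the remaining probability it moves to a cemetery, where it stays for the rest of the cycle. Given the word, its distribution over the coordinates is $R^{-L}\mathbf v$.

Write $Q-z=\mathbf v\mathbf c$, where the integer column $\mathbf c$ is computable from $N$, and let $C_N=1+\max_j|\mathbf c_j|$. Let the outcome $\zeta=\pm1$ have mean $\mathbf c_j/C_N$ if the pointer is at $j$, and mean zero at the cemetery. Both outcomes always have positive probability, so the transition graph does not depend on $N$. We keep the modes reachable from $o$. This is a cyclic system with an irreducible chain, and
\[
\delta=C_N^{-1}\,\E\big[R^{-L}|Q-z|\big].
\]

\para{Step 2. A computable threshold.}
Define
\[
\bar\delta=C_N^{-1}\,\E\big[R^{-L}\big(|Q-z|+2^{1-L}\ind_{\{Q=-2\}}\big)\big].
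\]
Every tuple $(n_1,\ldots,n_d)$ has positive probability. Hence $\bar\delta\ge\delta$, with equality if and only if $N\notin\HS$. We claim that $\bar\delta$ is rational and can be computed exactly from $N$.

Since $n_j\le L$, we can compute $l_0$ such that $Q\le2^L$ whenever $L\ge l_0$. For an integer $Q$ with $-2\le Q\le2^L$,
\[
\sum_{z=0}^{2^L-1}(Q-z)^+=\frac{Q(Q+1)}2-\ind_{\{Q=-2\}}.
\]
Given $L$ and the $n_j$, the integer $z$ is uniform. Using $|u|=2u^+-u$, we find on $\{L\ge l_0\}$ that
\[
\E\big[\,|Q-z|+2^{1-L}\ind_{\{Q=-2\}}\mid L,n_1,\ldots,n_d\big]=\frac{Q(Q+1)}{2^L}-Q+\frac{2^L-1}2 .
\]
The indicator has disappeared. Given $L=l$, the $n_j$ are multinomial, so the conditional means of $Q$ and $Q^2$ are polynomials in $l$ with computable rational coefficients. The contribution of $\{L\ge l_0\}$ to $\bar\delta$ is therefore an explicit rational combination of series $\sum_{l\ge l_0}l^ku^l$ with rational $0<u<1$. Each of these has a computable rational sum. The event $\{L<l_0\}$ involves only finitely many words. This proves the claim.

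Finally, set $q=1/(1+\bar\delta)$. By Proposition~\ref{as}, the system is almost surely stabilizable if and only if $\bar\delta\le\delta$, that is, if and only if $N\notin\HS$. \qed

\section{Further Remarks}
We have shown that neither form of adaptive stabilizability can be decided from the data of (\ref{sys}). Any exact criterion that can be checked must therefore restrict the class of systems, as those of \cite{Guo,XueG} do. Any checkable sufficient condition, such as that of \cite{BDY}, must miss some stabilizable systems. The next result shows that the state dimension in our theorems cannot be lowered.

\begin{prop}\label{scalar}
Let $n=1$, let $\nu$ be the stationary distribution of $\al$, and put $\M_0=\{i:B_i=0\}$. Let $M_0$ be the restriction of $\Pi+2\,{\rm diag}(A_i)$ to $\M_0\times\M_0$.
\begin{itemize}
\item[\rm(a)] The system is mean-square stabilizable if and only if $\M_0$ is empty or all eigenvalues of $M_0$ have negative real part.
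\item[\rm(b)] It is almost surely stabilizable if and only if $\M_0\ne\M$ or $\sum_i\nu_iA_i\le0$.
\end{itemize}
\end{prop}

\para{Proof.} See Appendix B. \qed

The following questions are not settled by our arguments.
\begin{itemize}
\item In both constructions many states of the chain share the same matrices. We do not know whether stabilizability is decidable when the pairs $(A_i,B_i)$ are distinct but the observability hypothesis of \cite{Guo} fails.
\item The inputs $N\notin\HS$ give systems that lie exactly at the threshold. Our theorems concern exact decision, and they do not exclude algorithms that approximate the best growth rate.
\item The gains in Corollary~\ref{concat} may increase with time. Almost sure stabilization under a linear growth bound that is uniform in time, and stabilization in the sense of positive recurrence, need a separate study of the critical case.
\item We have made no attempt to keep $m$ small. It would be of interest to find the least number of modes for which no algebraic criterion exists.
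\end{itemize}

\section*{Appendix A.}
We prove Lemma~\ref{probe} in three steps.

\para{Step 1.}
Give $\al(0)$ the uniform distribution. A bounded progressively measurable process is a limit in $L^2(dt\otimes d\dP)$ of adapted step processes with the same bound. By martingale convergence, each value of such a step process is in turn an $L^2$ limit of functions, with the same bound, of finitely many past values of $B_{\al(\cdot)}$. For gains with a common bound, Gronwall's inequality shows that $Z(T)$ is a Lipschitz function of $K\in L^1(0,T)$. Since (\ref{contr}) is strict, we may assume that
\[
K(t)=k_j\big(B_{\al(t_0)},\ldots,B_{\al(t_j)}\big)\quad\hbox{for }t_j\le t<t_{j+1},
\]
where $0=t_0<\cdots<t_J=T$ and each $k_j$ is defined on all of $\{B_1,\ldots,B_m\}^{j+1}$.

\para{Step 2.}
Let $R\ge1$, $0<\eps\le1$ and $0<\eta<\min_j(t_{j+1}-t_j)$. Put $r=R+|x|$, where $x=X(0)$. On $[t_j,t_j+\eta)$ apply the pulse $U=\eps r/\eta$. Let $\hat B_j$ be the first of $B_1,\ldots,B_m$ nearest to
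\[
\frac{X(t_j+\eta)-X(t_j)}{\eps r}.
\]
On $[t_j+\eta,t_{j+1})$ apply $U(t)=k_j(\hat B_0,\ldots,\hat B_j)X(t)$. Solving successively on these intervals gives a unique strong solution.

In this step the constants do not depend on $R,\eps,\eta,x$. Let $W^*=\sup_{t\le T}|W(t)|$. The gains are bounded and the pulses have total mass $J\eps r$. Gronwall's inequality therefore gives
\[
\sup_{t\le T}|X(t)|\le C(r+W^*).\tag{A.1}
\]
If $\al$ does not jump in $[t_j,t_j+\eta]$, the quotient above differs from $B_{\al(t_j)}$ by at most
\[
\eps^{-1}\big(C\eta(1+W^*)+|W(t_j+\eta)-W(t_j)|\big).
\]
Let $\mathcal E$ be the event that $\hat B_j\ne B_{\al(t_j)}$ for some $j$. For fixed $\eps$, it follows that $\dP_{x,i}(\mathcal E)\to0$ as $\eta\to0$, uniformly in $x,i,R$.

Outside $\mathcal E$, the gain actually applied agrees with $K$ except on a set of times of measure $J\eta$. By variation of constants,
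\[
r^{-1}|X(T)-Z(T)x|\le C\big(\eps+\eta+\ind_{\mathcal E}+W^*/R\big).
\]
Choose $\eps$ small and $R$ large, and then $\eta$ small. The right side becomes as small as we wish in $L^2$, uniformly in $(x,i)$. Since $|x|\le r$ and $p\le2$, condition (\ref{contr}) gives
\[
\E_{x,i}|X(T)|^p\le\tfrac14e^{p\lambda T}(R+|x|)^p\le\tfrac12e^{p\lambda T}(R^p+|x|^p).\tag{A.2}
\]

\para{Step 3.}
Fix these parameters and restart the same rule at each time $kT$. Then $(X(kT),\al(kT))$ is a Markov chain. Iterating (A.2), and using $\lambda\ge0$, we get
\[
\E_{x,i}|X(kT)|^p\le e^{p\lambda kT}\big(R^p+2^{-k}|x|^p\big).
\]
On the $k$th block, $|U(t)|\le C(1+|X(kT)|+|X(t)|)$. Together with (A.1) for that block, this proves (\ref{block}). \qed

\section*{Appendix B.}
We prove Proposition~\ref{scalar}. The gain $K(t)=-kB_{\al(t)}$, with a constant $k\ge0$, gives
\[
Z(t)=\exp\int_0^t\big(A_{\al(s)}-kB_{\al(s)}^2\big)ds .
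\]

(a) Let $k\to\infty$ with $T$ fixed. By the Feynman--Kac formula, $\E_iZ(T)^2$ tends to the $i$th row sum of $e^{TM_0}$ if $i\in\M_0$, and to zero otherwise. Under the stated condition, (\ref{contr}) thus holds with $p=2$ and $\lambda=0$, once $T$ and then $k$ are large. Lemma~\ref{probe} gives mean-square stabilizability.

If the condition fails, the Perron--Frobenius theorem gives a nonzero vector $v\ge0$ with $M_0v\ge0$. Extend $v$ by zero to $\M$, and put $V(x,i)=v_ix^2$. Then $\op V(x,i)\ge v_i$ for all $x$ and $i$, whatever the control. Apply (\ref{dynkin}) with $\beta=\al$. Since the chain is irreducible, $\E X(t)^2$ grows at least linearly under every law of finite energy. So (\ref{cost}) fails.

(b) Under the stated condition we can choose $k$ with $\sum_i\nu_i(A_i-kB_i^2)\le0$. Let $\lambda>0$. By ergodicity, $\max_i\E_i\log Z(t_1)<\lambda t_1$ for some $t_1>0$. Since $\log Z(t_1)$ is bounded, $\max_i\E_iZ(t_1)^p<e^{p\lambda t_1}$ for small $p>0$. By the Markov property, (\ref{contr}) holds when $T$ is a large multiple of $t_1$. Corollary~\ref{concat} applies.

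If the condition fails, then all $B_i$ vanish and $t^{-1}\log Z(t)\to\sum_i\nu_iA_i>0$ a.s. In this case $X(t)=Z(t)\big(x+\int_0^tZ(s)^{-1}dW(s)\big)$. Given $\al$, the second factor converges to a nondegenerate Gaussian variable. Hence $|X(t)|$ grows exponentially a.s. \qed

\end{document}
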